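\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\wt}{\widetilde}
\newcommand{\var}{\overline}
\DeclareMathOperator{\sht}{ht}
\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\colim}{colim}
\renewcommand{\div}{\mathrm{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{claimproof}
  {\par\noindent\textit{Proof.}\ }{\hfill$\blacksquare$\par\medskip}
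\numberwithin{equation}{section}

\title[Quasi-$F$-splitting and perfectoid purity]
{An elementary comparison of quasi-$F$-splitting and perfectoid purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Yoshikawa's theorem that the
quasi-$F$-splitting height of a complete intersection in mixed characteristic
is determined by perfectoid purity and the perfectoid pure threshold of
$\div(p)$. We compute the Frobenius iterates of one local cohomology class on
an explicit $\delta$-ring before passing to its perfection. This gives purity
and the threshold at once, without Andr\'e's flatness lemma, perfectoidization,
or inversion of adjunction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Perfectoid rings make it possible to carry much of the theory of
$F$-singularities over to mixed characteristic. The counterpart of $F$-purity is
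\emph{perfectoid purity}, introduced in \cite{BMP}, where it is shown that a
complete intersection with $F$-pure reduction modulo $p$ is perfectoid pure.
Yoshikawa \cite{Yos25a} extended this result to the quasi-$F$-split rings of
Yobuko \cite{Yob}, and related their height to a threshold. The purpose of this
paper is to give a simpler proof of his theorem.

Let us recall the setting. Throughout, $(R,\m)$ denotes a Noetherian local ring
in which $p\in\m$ is a non-zero divisor, and $\var{R}:=R/pR$ is assumed to be
$F$-finite. The ring $R$ is called \emph{perfectoid pure} if it has a pure ring
homomorphism to a perfectoid ring. In that case, its \emph{perfectoid pure
threshold} is\footnote{The infimum printed in \cite[Definition~2.8]{Yos25a} is a
misprint, since it always equals $0$. The supremum is used in the proof of
\cite[Theorem~5.9]{Yos25a} and in \cite{Yos25b}.}
\[
\ppt(R;\div(p)):=\sup\left\{\frac{i}{p^l}\geq 0\ \middle|\
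\begin{array}{l}
R\to B,\ 1\mapsto\varpi^i\text{ is pure for some perfectoid}\\
R\text{-algebra }B\text{ and }\varpi\in B\text{ with }\varpi^{p^l}=p
\end{array}\right\}.
\]
For $n\geq 1$, let $Q_{R,n}$ be the ring $W_n(R)/pW_n(R)$, regarded as an
$\var{R}$-algebra through
\[
\Phi_{R,n}\colon\var{R}\to Q_{R,n},\qquad (a \bmod p)\mapsto[a]^p
\]
(see Subsection~\ref{ss:witt}).

\begin{definition}[{\cite[Definition~4.4]{Yos25a}, cf.~\cite{Yob}}]\mbox{}
\begin{itemize}
\item The \emph{height} $\sht(R)$ is the least $n$ for which $\Phi_{R,n}$ has an
$\var{R}$-linear retraction, or $\infty$ if there is no such $n$. If
$\sht(R)<\infty$, then $R$ is \emph{quasi-$F$-split}. The same definition applies
to $\var{R}$ in place of $R$.
\item For $e\geq1$, let $Q_{R,n,e}$ be the pushout of the $\var{R}$-linear maps
\[
Q_{R,n}\xleftarrow{V^{n-1}}F^n_*\var{R}\xrightarrow{F^{e-1}}F^{n+e-1}_*\var{R}.
\]
The ring $R$ is \emph{quasi-$(F,F^\infty)$-split of height $n$} if $\sht(R)=n$ and
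the composite $\var{R}\to Q_{R,n}\to Q_{R,n,e}$ splits for all $e\geq1$.
\end{itemize}
\end{definition}

\begin{theoremA}[{\cite[Theorem~A]{Yos25a}}]\label{thm:main}
Let $R$ be a complete intersection and $n$ a positive integer.
\begin{enumerate}
\item The equality $\sht(R)=n$ holds exactly when $R$ is perfectoid pure with
\[
1-\frac{p+\cdots+p^{n-1}}{p^n-1}\ \leq\ \ppt(R;\div(p))\ \leq\
1-\frac1p-\cdots-\frac1{p^{n-1}}.
\]
Consequently, $R$ is perfectoid pure whenever $\var{R}$ is quasi-$F$-split.
\item The ring $R$ is quasi-$(F,F^\infty)$-split of height $n$ exactly when it is
perfectoid pure with
\[
\ppt(R;\div(p))=1-\frac1p-\cdots-\frac1{p^{n-1}}.
\]
\end{enumerate}
\end{theoremA}

The proof in \cite{Yos25a} has two stages. Purity is proved first, by induction
on the number of equations of $R$. This stage adjoins $p$-power roots of the
equations by Andr\'e's flatness lemma, and it uses the Cohen--Macaulay property
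of perfectoidizations and the adjunction argument of \cite{BMP}. The threshold is
then computed on a perfectoid algebra that has been shown to test all others.
We know of no other proof in this generality. The finer criterion of
\cite{Yos25b} concerns hypersurfaces and also uses Andr\'e's lemma, and
\cite{TY} quotes its threshold formula from \cite{Yos25a}.

We show that a single computation suffices if it is made \emph{before} taking a
perfection. Let $D$ be a $\delta$-ring with a distinguished element $\xi$ and a
homomorphism $R\to D/\xi D$, and let $t\in D/pD$ be the image of $\xi$.
Quasi-$F$-splitting produces non-zero classes $\eta_0,\eta_1,\ldots$ in the top
local cohomology of $\var{R}$, where $\eta_0$ generates the socle. Suitable lifts
$\mu_j$ of these classes to the local cohomology of $D/pD$ satisfy
\begin{equation}\label{eq:intro}
F^{e_j}(\mu_0)=t^{\nu(e_j)}\mu_j
\end{equation}
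with exponents independent of $D$ (Corollary~\ref{cor:iterate}). For the
$\delta$-ring of an arbitrary perfectoid $R$-algebra, this bounds the threshold
from above. For the $\delta$-ring obtained by dividing the equations of $R$ by
$\xi$, flatness shows that no $\mu_j$ is divisible by $t$. Then \eqref{eq:intro}
gives the exact $t$-adic order of $F^{e_j}(\mu_0)$, and both purity and the lower
bound follow. The only fact we need about perfectoid rings is their presentation
as quotients of Witt vectors of perfect rings.

Several ingredients come from earlier work, and we reprove them in the form we
need. The classes $\eta_j$ and the threshold formula are Yoshikawa's
\cite[Definition~5.4, Theorem~5.9]{Yos25a}, and a version of \eqref{eq:intro} for
a perfect $\delta$-ring occurs in his proof. Lemma~\ref{lem:lambda} is a weak form,
modulo $p$, of Molokov's comparison map \cite{Mol} (see also \cite{Sul}). We
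obtain it from the recursion in \cite[Claim~4.11]{Yos25a} by removing the inverse
Frobenius. The $\delta$-ring in Section~\ref{s:envelope} is an uncompleted
prismatic envelope of Bhatt and Scholze \cite[Proposition~3.13]{BS}, whose
structure is also studied in \cite[Section~3.2]{AKN} and \cite{IN}. Our
contribution is to run the computation on this envelope, which removes the first
stage of the original proof and the need for test perfectoids.

\section{Preliminary}

\subsection{Notation}\label{ss:notation}
In this subsection, we list our conventions and the standard facts used below.

\begin{enumerate}
\item For a ring $A$, we put $\var{A}:=A/pA$. The Frobenius of an $\F_p$-algebra
$S$ is written $F$, and $S_\perf:=\colim_F S$.

\item A $\delta$-ring \cite[Definition~2.1]{BS} carries the Frobenius lift
$\phi(a)=a^p+p\delta(a)$, which commutes with $\delta$. On a $p$-torsion free ring,
every Frobenius lift arises in this way. The quotient of a $\delta$-ring by the
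ideal generated by a $\delta$-stable set is a $\delta$-ring.

\item\label{it:perfd} The perfectoid rings are exactly the rings $W(P)/(\xi)$,
where $P$ is a perfect $\F_p$-algebra, $\xi\in W(P)$ is an element with
$\delta(\xi)$ invertible, and $P$ is adically complete with respect to the image
of $\xi$ in $W(P)/p=P$ \cite[Lemma~3.8, Theorem~3.10]{BS}.

\item Local cohomology with respect to $x_1,\ldots,x_d$ is computed by the
\v{C}ech complex. In degree $d$ it is a right exact functor, and its elements are
written $[a/x^k]$, where $x:=x_1\cdots x_d$.

\item\label{it:pure} Let $A$ be a Noetherian local ring and $E$ the injective hull
of its residue field. An $A$-linear map $A\to N$ is pure if and only if
$E\to E\otimes_AN$ is injective \cite[Lemma~2.1(e)]{HH}, that is, non-zero on the
socle. If $N$ is finite, such a map is pure if and only if it splits.

\item\label{it:swap} If $a$ is a non-zero divisor on a ring $A$ and $b$ is a
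non-zero divisor on $A/aA$, then $a$ is a non-zero divisor on $A/bA$. Indeed,
$ax=by$ forces $y=ay'$, and then $x=by'$.
\end{enumerate}

\subsection{Witt vectors}\label{ss:witt}
We write $w_0$ for the initial component of a Witt vector $w$. Recall the
identities $[a]V(w)=V([a^p]w)$ and $V(w)V(w')=pV(ww')$. By the second, the kernel
of $W_n(A)/p\to\var{A}$ has square zero for every ring $A$. Hence the Frobenius
of $W_n(A)/p$ factors through a ring homomorphism
$\Phi_{A,n}\colon\var{A}\to W_n(A)/p$, and
\begin{equation}\label{eq:Phi}
\Phi_{A,n}(w_0)=[w_0]^p=w^p\quad\text{in }W_n(A)/p.
\end{equation}

For a $\delta$-ring $D$, the projection $W(D)\to D$ has a natural section
$s\colon D\to W(D)$ that is a homomorphism of $\delta$-rings (Joyal; see
\cite[Remark~2.7]{BS}). It satisfies
\[
s(a)=(a,\delta(a),\ldots),\qquad s(a)V(w)=V\bigl(s(\phi(a))w\bigr),
\]
and $s(a)=[a]$ if $\delta(a)=0$. We also write $s$ for its truncations.

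\subsection{Splitting and purity via local cohomology}
In this subsection, we express both sides of Theorem~\ref{thm:main} in terms of
one socle element.

\begin{notation}\label{not:R}
From now on, $R$ is Gorenstein and $d:=\dim\var{R}$. We fix a system of
parameters $x_1,\ldots,x_d$ of $\var{R}$. For an $\var{R}$-module $N$, we put
\[
H(N):=H^d_\m(N)=H^d_\m(\var{R})\otimes_{\var{R}}N,
\]
and we identify $H(F^n_*\var{R})$ with $H(\var{R})$ as groups. The module
$H(\var{R})$ is the injective hull of the residue field over $\var{R}$. We fix a
generator $\eta_0$ of its socle.
\end{notation}

\begin{lemma}\label{lem:pure}
Let $B$ be an $R$-algebra, $c\in B$, and $\eta_B\in H(\var{B})$ the image of
$\eta_0$. If the map $R\to B$, $1\mapsto c$ is pure, then $c\eta_B\neq0$. The
converse holds if $B$ is $p$-torsion free and $H^{d-1}_\m(\var{B})=0$.
\end{lemma}

\begin{proof}
For the first assertion, tensor the map with $H(\var{R})$. Under the hypotheses
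of the converse, $p$ acts injectively on the $p$-power torsion module
$H^d_\m(B)$, which is therefore zero. Thus the connecting map
$H(\var{B})\to H^{d+1}_\m(B)$ is injective. The same holds for $R$, so $\eta_0$ maps
to a socle generator of the injective hull $H^{d+1}_\m(R)$. If $c\eta_B\neq0$,
this generator has non-zero image in $H^{d+1}_\m(B)$ under the map induced by
$1\mapsto c$. Now apply \S\ref{ss:notation}(\ref{it:pure}).
\end{proof}

Since $W_{n-1}(R)$ is $p$-torsion free, the sequence
$0\to R\to W_n(R)\to W_{n-1}(R)\to0$ stays exact modulo $p$. With $Q_{R,0}:=0$, it
becomes an exact sequence of $\var{R}$-modules
\[
0\to F^n_*\var{R}\xrightarrow{V^{n-1}}Q_{R,n}\to Q_{R,n-1}\to0.
\]
By induction, $Q_{R,n}$ is a finite maximal Cohen--Macaulay $\var{R}$-module, so
\begin{equation}\label{eq:exact}
0\to H(\var{R})\xrightarrow{V^{n-1}}H(Q_{R,n})\to H(Q_{R,n-1})\to0
\end{equation}
is exact. By \S\ref{ss:notation}(\ref{it:pure}), $\Phi_{R,n}$ splits if and only if
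$\Phi_{R,n}(\eta_0)\neq0$.

\begin{definition}[{cf.~\cite[Definition~5.4]{Yos25a}}]\label{def:seq}
Suppose that $\sht(R)=n<\infty$, so that $\Phi_{R,n}$ is injective on
$H(\var{R})$. Given $\eta_j\neq0$, let $n_j$ be the least positive integer with
$\Phi_{R,n_j}(\eta_j)\neq0$. By \eqref{eq:exact}, the equation
\[
\Phi_{R,n_j}(\eta_j)=V^{n_j-1}(\eta_{j+1})
\]
defines a non-zero element $\eta_{j+1}\in H(\var{R})$. We have $n_0=n$ and
$1\leq n_j\leq n$. Put
\[
e_j:=n_0+\cdots+n_{j-1}\quad(e_0=0),\qquad \Sigma:=\{e_1,e_2,\ldots\}.
\]
If $\sht(R)=\infty$, put $\Sigma:=\emptyset$. In both cases, set
\[
\nu(e):=\sum_{1\leq k<e,\ k\notin\Sigma}p^{e-k},\qquad
\beta:=\sum_{k\geq1,\ k\notin\Sigma}\frac1{p^k}
=\frac1{p-1}-\sum_{e\in\Sigma}\frac1{p^e}.
\]
The sequence $\nu(e)/p^e$ is non-decreasing and converges to $\beta$.
\end{definition}

\begin{lemma}\label{lem:infty}
Suppose that $\sht(R)=n<\infty$. Then $R$ is quasi-$(F,F^\infty)$-split if and only
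if $n_j=1$ for all $j\geq1$.
\end{lemma}

\begin{proof}
The functor $H$ preserves pushouts, so
$H(F^{n+e-1}_*\var{R})\to H(Q_{R,n,e})$ is injective by \eqref{eq:exact}. It sends
$F^{e-1}(\eta_1)$ to the image of $\eta_0$. Hence $R$ is quasi-$(F,F^\infty)$-split
if and only if no power of $F$ kills $\eta_1$. Finally, $n_j=1$ means that
$F(\eta_j)\neq0$, and in that case $\eta_{j+1}=F(\eta_j)$.
\end{proof}

\section{Witt vectors of $\delta$-rings with a distinguished element}

In this section, we prove the relation \eqref{eq:intro}. No completeness, flatness
or perfectness is assumed.

\begin{notation}\label{not:D}
Let $D$ be a $\delta$-ring, $\xi\in D$ an element such that $\delta(\xi)$ is a unit
modulo $p$, and $R\to D/\xi D$ a ring homomorphism. Put $S:=\var{D}$, and let
$t\in S$ be the image of $\xi$. For $a\in\var{R}$, we write $\wt{a}\in S$ for a lift
of its image in $S/tS$. We fix $\wt{x}_1,\ldots,\wt{x}_d$, with product $\wt{x}$,
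and set
\[
M:=H^d_{(\wt{x}_1,\ldots,\wt{x}_d)}(S),\qquad
F\colon M\to M,\quad[c/\wt{x}^k]\mapsto[c^p/\wt{x}^{pk}].
\]
There is a natural map $\iota\colon H(\var{R})\to H(S/tS)=M/tM$. We say that
$\mu\in M$ \emph{represents} $\eta\in H(\var{R})$ if its class in $M/tM$ is
$\iota(\eta)$ times a unit of $S/tS$. We fix a lift $\mu_0\in M$ of
$\iota(\eta_0)$. Finally, we put $b_n:=p+\cdots+p^{n-1}$, so that $b_1=0$ and
$b_n+1\leq p^n$.
\end{notation}

\begin{lemma}[{cf.~\cite{Mol}, \cite[Claim~4.11]{Yos25a}}]\label{lem:lambda}
For each $n\geq1$, there is an additive map $\lambda_n\colon W_n(D)\to S$ such that,
for all $a\in D$ and $w\in W_n(D)$,
\begin{enumerate}
\item[(a)] $\lambda_n(s(a)w)=a^{p^{n-1}}\lambda_n(w)$,
\item[(b)] $\lambda_n(w)$ is a unit modulo $t$ if $w_0$ is a unit modulo $p$,
\item[(c)] $\lambda_n(V^{n-1}a)=t^{b_n}a$, and
\item[(d)] $\lambda_n$ maps the kernel $W_n(\xi D)$ of $W_n(D)\to W_n(D/\xi D)$
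into $t^{b_n+1}S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_1$ be reduction modulo $p$, and suppose that $\lambda_n$ is given. In
$W_{n+1}(D)$, write $s(\xi)=[\xi]+Vz$. Then $z_0=\delta(\xi)$, so $\lambda_n(z)$ is a
unit modulo $t$. Each element of $W_{n+1}(D)$ is uniquely of the form $s(c)+Vw$,
where $c$ is its initial component. We define
\[
\lambda_{n+1}(s(c)+Vw):=\lambda_n(z)\,c^{p^n}+t^{p^n}\lambda_n(w).
\]
This map is additive, and (b) and (c) are immediate. Condition (a) follows from
$s(a)Vw=V(s(\phi(a))w)$ and $\phi(a)\equiv a^p \pmod p$.

For (d), take $a\in D$ and write $[a]=s(a)+Vy$. Then
$[a\xi]=s(a)[\xi]+V([\xi^p]y)$, and hence
\[
W_{n+1}(\xi D)=s(D)[\xi]+VW_n(\xi D).
\]
The first summand is killed by $\lambda_{n+1}$, by (a) and
\[
\lambda_{n+1}([\xi])=\lambda_{n+1}(s(\xi)-Vz)
=\lambda_n(z)t^{p^n}-t^{p^n}\lambda_n(z)=0.
\]
The second is mapped into $t^{p^n+b_n+1}S=t^{b_{n+1}+1}S$.
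\end{proof}

\begin{proposition}\label{prop:step}
Let $\eta,\eta'\in H(\var{R})$ satisfy $\Phi_{R,n}(\eta)=V^{n-1}(\eta')$. If
$\mu\in M$ represents $\eta$, then $F^n(\mu)=t^{b_n}\mu'$ for some $\mu'\in M$
representing $\eta'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lambda}(d), $\lambda_n$ induces an additive map
\[
\lambda\colon Q_{R,n}\to W_n(D/\xi D)/p\to S/t^{b_n+1}S.
\]
For $c\in D$, we have $[c]^p=s(c^p)$ in $W_n(D)/p$ by \eqref{eq:Phi}. Thus (a) gives
$\lambda(\Phi_{R,n}(a)w)=\wt{a}^{p^n}\lambda(w)$ for $a\in\var{R}$, and $\lambda$
induces a map
\[
H(Q_{R,n})\to M/t^{b_n+1}M,\qquad[w/x^k]\mapsto[\lambda(w)/\wt{x}^{kp^n}].
\]
Write $\eta=[a/x^k]$ and $\eta'=[a'/x^{kp^n}]$ with $k$ large. The hypothesis reads
$[\Phi_{R,n}(a)/x^k]=[V^{n-1}(a')/x^k]$. Applying the above map and (c), we get
\[
\lambda_n(1)\,F^n([\wt{a}/\wt{x}^k])\equiv t^{b_n}[\wt{a}'/\wt{x}^{kp^n}]
\pmod{t^{b_n+1}M}.
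\]
By (b), $\lambda_n(1)$ has an inverse $u$ modulo $t^{b_n+1}$. By assumption,
$\mu\equiv v[\wt{a}/\wt{x}^k]\pmod{tM}$ for some $v\in S$ that is a unit modulo
$t$. Since $F^n(tM)\subseteq t^{p^n}M\subseteq t^{b_n+1}M$, we conclude that
\[
F^n(\mu)\in t^{b_n}\bigl(uv^{p^n}[\wt{a}'/\wt{x}^{kp^n}]+tM\bigr).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:iterate}
If $R$ is quasi-$F$-split, then for each $j\geq0$ there is an element
$\mu_j\in M$ representing $\eta_j$ such that
\[
F^{e_j}(\mu_0)=t^{\nu(e_j)}\mu_j.
\]
Whether or not $R$ is quasi-$F$-split, $F^e(\mu_0)\in t^{\nu(e)}M$ for infinitely
many $e$.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:step} by induction, because
$\nu(e_{j+1})=p^{n_j}\nu(e_j)+b_{n_j}$. If $R$ is not quasi-$F$-split, then
$\Phi_{R,e}(\eta_0)=0$ and $\nu(e)=b_e$ for all $e\geq 1$, and we apply
Proposition~\ref{prop:step} with $\eta'=0$.
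\end{proof}

\section{Construction of a $\delta$-ring for a complete intersection}
\label{s:envelope}

In this section, we construct the $\delta$-ring that gives the lower bound. This is
the only step that needs $R$ to be a complete intersection and not just
Gorenstein.

\begin{proposition}[{cf.~\cite[Proposition~3.13]{BS}, \cite[Section~3.2]{AKN}}]
\label{prop:envelope}
If $R$ is a complete intersection, then the data in Notation~\ref{not:D} can be
chosen so that
\begin{enumerate}
\item $\xi=T-p$ for an element $T\in D$ with $\delta(T)=0$,
\item $\var{R}\to S/tS$ is faithfully flat, and
\item $t$ is a non-zero divisor on $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorems~21.2, 29.2, 29.4]{Mat}, we have
$\widehat{R}=A/(f_1,\ldots,f_r)$, where $A$ is a power series ring over a Cohen
ring, $f_1,\ldots,f_r$ is a regular sequence, and $A$ has a Frobenius lift $\phi$.
As $\widehat{R}$ is $p$-torsion free, $f_1,\ldots,f_r$ is also a regular sequence on
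$\var{A}$. We extend $\phi$ to the polynomial ring
\[
L:=A[T][\,y_{i,j}\mid 1\leq i\leq r,\ j\geq0\,]
\]
by $\phi(T)=T^p$ and $\phi(y_{i,j})=y_{i,j}^p+py_{i,j+1}$. Put $\xi:=T-p$. Since
$\xi^p\equiv T^p\pmod{p^2}$, we have $\delta(\xi)\equiv-1\pmod p$. We define
\[
g_{i,j}:=\delta^j(\xi y_{i,0}-f_i),\qquad
D:=L/(g_{i,j}\mid 1\leq i\leq r,\ j\geq0).
\]
Then $D$ is a $\delta$-ring in which $f_i\in\xi D$. This gives a homomorphism
$R\to\widehat{R}\to D/\xi D$, and (1) holds. In the next claim, we fix $i$ and omit
it from the notation.

\begin{claim}\label{cl:monic}
We have $g_j=\phi^j(\xi)y_j+h_j$ with $h_j\in A[T][y_0,\ldots,y_{j-1}]$. For
$j\geq1$, the reduction of $-h_j$ modulo $p$ is monic of degree $p$ in $y_{j-1}$.
\end{claim}

\begin{claimproof}
For $j=0$, take $h_0=-f$. Suppose that $g_j=ay_j+h$ with $a=\phi^j(\xi)$ and
$h=h_j$. Expanding $g_{j+1}=(\phi(g_j)-g_j^p)/p$, we find
\[
g_{j+1}=\phi(a)y_{j+1}+\delta(a)y_j^p+\delta(h)
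-\sum_{k=1}^{p-1}\frac1p\binom pk(ay_j)^kh^{p-k}.
\]
Here $\delta(a)=\phi^j(\delta(\xi))\equiv-1\pmod p$ and
$\delta(h)\in A[T][y_0,\ldots,y_j]$. The variable $y_j$ does not occur in $h$, and it
enters $\phi(h)$ only through $py_j$. Hence $\delta(h)$ has degree at most $1<p$ in
$y_j$ modulo $p$, which proves the claim for $j+1$.
\end{claimproof}

The elements $\phi^j(\xi)=T^{p^j}-p$ vanish in $L/(p,T)=\var{A}[y_{i,j}]$. In this
ring, therefore, $g_{i,0}=-f_i$, and $-g_{i,j+1}$ is a monic polynomial of degree
$p$ in $y_{i,j}$ over $\var{A}[y_{i,0},\ldots,y_{i,j-1}]$. Order the $g_{i,j}$ first
by $j$ and then by $i$. The quotient by the first $r$ of them is a polynomial ring
over $\widehat{R}/p$, and each later one is, up to sign, monic in a new variable
with coefficients in the earlier variables. Thus they form a regular sequence on
$L/(p,T)$, and the quotient $S/tS$ is free over $\widehat{R}/p$ on the monomials in
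the $y_{i,j}$ with all exponents less than $p$. This proves (2).

By repeated use of \S\ref{ss:notation}(\ref{it:swap}), $T$ is a non-zero divisor on
the quotient of $\var{L}$ by each finite initial segment of the sequence. Passing
to the colimit gives (3).
\end{proof}

\section{The height versus the perfectoid pure threshold}

In this section, we apply Corollary~\ref{cor:iterate} twice and deduce
Theorem~\ref{thm:main}. The number $\beta$ is that of Definition~\ref{def:seq}.

\subsection{Computation of the threshold}

\begin{proposition}\label{prop:upper}
If $R$ is Gorenstein and perfectoid pure, then $\ppt(R;\div(p))\leq1-\beta$.
\end{proposition}

\begin{proof}
Let $B$ be a perfectoid $R$-algebra, $\varpi\in B$ an element with
$\varpi^{p^l}=p$, and $\alpha=i/p^l>1-\beta$. By Lemma~\ref{lem:pure}, it suffices
to show that $\varpi^i\eta_B=0$.

Write $B=W(P)/(\xi)$ as in \S\ref{ss:notation}(\ref{it:perfd}), and take $D=W(P)$ in
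Notation~\ref{not:D}. Then $S=P$, $S/tS=\var{B}$, and $F$ is bijective on $M$. Let
$\pi\in P$ lift the class of $\varpi$ in $\var{B}$, so that $\pi^{p^l}\in tP$. By
Corollary~\ref{cor:iterate}, there is an $e\geq l$ with
$F^e(\mu_0)\in t^{\nu(e)}M$ and $\alpha+\nu(e)/p^e\geq1$. Hence
\[
F^e(\pi^i\mu_0)\in t^{\alpha p^e+\nu(e)}M\subseteq t^{p^e}M=F^e(tM).
\]
Therefore $\pi^i\mu_0\in tM$, which says that $\varpi^i\eta_B=0$ in
$H(\var{B})=M/tM$.
\end{proof}

\begin{theorem}[{cf.~\cite[Theorems~5.7, 5.9]{Yos25a}}]\label{thm:formula}
If $R$ is a quasi-$F$-split complete intersection, then $R$ is perfectoid pure and
\[
\ppt(R;\div(p))=1-\beta=\frac{p-2}{p-1}+\sum_{j\geq1}\frac1{p^{e_j}}.
\]
\end{theorem}

\begin{proof}
Take $D$ as in Proposition~\ref{prop:envelope}. Since $S/tS$ is faithfully flat
over the Cohen--Macaulay ring $\var{R}$, the map $\iota$ is injective and
$H^{d-1}_\m(S/tS)=0$. The first fact shows that the elements $\mu_j$ of
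Corollary~\ref{cor:iterate} do not lie in $tM$. As $t$ is a non-zero divisor on $S$,
the second shows that $t$ is a non-zero divisor on $M$, and that
$H^{d-1}_{(\wt{x}_1,\ldots,\wt{x}_d)}(S/t^kS)=0$ for all $k\geq1$.

Let $P$ be the $t$-adic completion of $S_\perf$. It is a perfect ring on which $t$
is a non-zero divisor. The homomorphism of $\delta$-rings
$D\xrightarrow{s}W(D)\to W(P)$ sends $\xi=T-p$ to $[t]-p$. Hence
\[
B:=W(P)/([t]-p)
\]
is an $R$-algebra, and it is perfectoid by \S\ref{ss:notation}(\ref{it:perfd}). It is
$p$-torsion free by \S\ref{ss:notation}(\ref{it:swap}), and
$\varpi_l:=[t^{1/p^l}]$ is a $p^l$-th root of $p$ in $B$. Moreover,
\[
\var{B}=S_\perf/tS_\perf
=\colim\bigl(S/tS\xrightarrow{F}S/t^pS\xrightarrow{F}S/t^{p^2}S\to\cdots\bigr).
\]
Since \v{C}ech cohomology commutes with filtered colimits, we obtain
\[
H^{d-1}_\m(\var{B})=0,\qquad
H(\var{B})=\colim\bigl(M/tM\xrightarrow{F}M/t^pM\xrightarrow{F}\cdots\bigr).
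\]

Now let $0\leq\alpha=i/p^l<1-\beta$. For $e=e_j\geq l$, the element
$\varpi_l^i\eta_B$ comes from the class in $M/t^{p^e}M$ of
\[
t^{\alpha p^e}F^e(\mu_0)=t^{\alpha p^e+\nu(e)}\mu_j.
\]
These classes are compatible with the transition maps. They are non-zero, because
$\alpha p^e+\nu(e)\leq(\alpha+\beta)p^e<p^e$, $\mu_j\notin tM$, and $t$ is a non-zero
divisor on $M$. Thus $\varpi_l^i\eta_B\neq0$, and the map $R\to B$,
$1\mapsto\varpi_l^i$ is pure by Lemma~\ref{lem:pure}.

Since $\Sigma\neq\emptyset$, we have $\beta<1/(p-1)\leq1$. So $\alpha=0$ is allowed,
and $R$ is perfectoid pure. Letting $\alpha$ tend to $1-\beta$ gives
$\ppt(R;\div(p))\geq1-\beta$, and Proposition~\ref{prop:upper} gives equality.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c:=(p-2)/(p-1)$. Summing the geometric series, we see that the inequalities
in (1) say that the threshold lies in
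\[
J_n:=\left[\,c+\frac1{p^n-1},\ c+\frac1{p^n-p^{n-1}}\,\right].
\]
These intervals lie strictly above $c$. They are pairwise disjoint, because
$p^{n+1}-p^n>p^n-1$.

Suppose that $\sht(R)=n$. From $n_0=n$ and $1\leq n_j\leq n$, we get
$n+j-1\leq e_j\leq jn$ for $j\geq1$, and so
\begin{equation}\label{eq:bounds}
\frac1{p^n-1}\leq\sum_{j\geq1}\frac1{p^{e_j}}\leq\frac1{p^n-p^{n-1}}.
\end{equation}
By Theorem~\ref{thm:formula}, $R$ is perfectoid pure with threshold in $J_n$.

Conversely, suppose that $R$ is perfectoid pure with threshold in $J_n$. If
$\sht(R)$ were infinite, we would have $1-\beta=c$, contradicting
Proposition~\ref{prop:upper}. Hence $\sht(R)$ is finite and the threshold also lies
in $J_{\sht(R)}$, which forces $\sht(R)=n$.

The map $\Phi_{\var{R},n}$ is the composite of $\Phi_{R,n}$ and the
$\var{R}$-algebra homomorphism $Q_{R,n}\to Q_{\var{R},n}$. Thus
$\sht(R)\leq\sht(\var{R})$, and the last assertion of (1) follows.

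By (1), each of the two conditions in (2) implies $\sht(R)=n$, so we may assume
this. The threshold is then the right endpoint of $J_n$ if and only if the second
inequality in \eqref{eq:bounds} is an equality, that is, $n_j=1$ for all $j\geq1$.
By Lemma~\ref{lem:infty}, this proves (2).
\end{proof}

\begin{thebibliography}{BMP+24}

\bibitem[AKN24]{AKN}
B.~Antieau, A.~Krause, and T.~Nikolaus,
\emph{On the $K$-theory of $\mathbf{Z}/p^n$}, arXiv:2405.04329.

\bibitem[BMP+24]{BMP}
B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron, and
J.~Witaszek, \emph{Perfectoid pure singularities}, arXiv:2409.17965.

\bibitem[BS22]{BS}
B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology},
Ann. of Math. (2) \textbf{196} (2022), 1135--1275.

\bibitem[HH95]{HH}
M.~Hochster and C.~Huneke,
\emph{Applications of the existence of big Cohen--Macaulay algebras},
Adv. Math. \textbf{113} (1995), 45--117.

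\bibitem[IN24]{IN}
R.~Ishizuka and K.~Nakazato, \emph{Prismatic Kunz's theorem}, arXiv:2402.06207.

\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory},
Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, 1986.

\bibitem[Mol20]{Mol}
S.~Molokov, \emph{Prismatic cohomology and de Rham--Witt forms}, arXiv:2008.04956.

\bibitem[Sul23]{Sul}
Y.~J.~F.~Sulyma, \emph{Prisms and Tambara functors I: Twisted powers,
transversality, and the perfect sandwich}, arXiv:2309.03181.

\bibitem[TY26]{TY}
T.~Takamatsu and S.~Yoshikawa,
\emph{Perfectoid pure thresholds of lifts of rational double points},
arXiv:2603.24926.

\bibitem[Yob19]{Yob}
F.~Yobuko, \emph{Quasi-Frobenius splitting and lifting of Calabi--Yau varieties in
characteristic $p$}, Math. Z. \textbf{292} (2019), 307--316.

\bibitem[Yos25a]{Yos25a}
S.~Yoshikawa, \emph{Computation method for perfectoid purity and perfectoid
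BCM-regularity}, arXiv:2502.06108.

\bibitem[Yos25b]{Yos25b}
S.~Yoshikawa, \emph{A criterion for perfectoid purity and the rationality of
thresholds}, arXiv:2510.19319.

\end{thebibliography}

\end{document}
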